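\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathscr K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Comparison with time-dependent obstacles]{Comparison for doubly nonlinear parabolic obstacle problems with time-dependent obstacles}
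\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^1$ comparison, uniqueness and minimality for renormalized entropy solutions of doubly nonlinear obstacle problems whose obstacle depends on time.
For $\partial_t(|u|^{m-1}u)=\Delta_pu+f+\nu$ with $p>1$ and $m>1-1/p$, which includes Trudinger's equation, the obstacle may be any continuous function, of either sign.
Nonnegative continuous obstacles are allowed for all $m>0$.

For a general continuous nondecreasing time nonlinearity and a monotone flux, we bound the error in the comparison estimate by the reaction mass of an explicit set determined by the data.
This set is empty in several natural cases, including that of a static obstacle.
The proof localizes a Kato inequality with respect to the values of the solutions.
The degenerate value of the power nonlinearity is treated with a logarithmic entropy in two variables.
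\end{abstract}
\maketitle

\section{Introduction}

Comparison principles for doubly nonlinear parabolic equations are usually obtained by doubling the time variable.
If the solution is constrained by a moving obstacle, this procedure confronts the constraint at two different times.
The resulting error is integrated against a reaction measure that may be singular, and it does not disappear in the usual order of limits.

Let $D\subset\R^d$ be a bounded Lipschitz domain and $D_T:=D\times(0,T)$.
We consider
\begin{equation}\label{eq:main}
\partial_t\beta(u)=\operatorname{div}A(\nabla u)+f(x,t,u)+\nu,\qquad u\geq\psi\quad\text{in }D_T,
\end{equation}
with $u=0$ on the lateral boundary and $u(\cdot,0)=\xi$.
The function $\beta$ is nondecreasing, the flux $A$ is monotone, and the unknown finite measure $\nu\geq0$ keeps $u$ above $\psi=\psi(x,t)$.
The model case is
\begin{equation}\label{eq:model}
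\beta(r)=|r|^{m-1}r,\qquad A(P)=|P|^{p-2}P,\qquad m>0,\quad p>1.
\end{equation}
It gives Trudinger's equation for $m=p-1$, and the porous medium or fast diffusion equation with exponent $1/m$ for $p=2$.
Problems of this kind occur, for instance, in glaciology \cite{CDDSV}.

Variational solutions were constructed in \cite{AL,BLS,Sch}, and their relation to minimal supersolutions of the porous medium equation is studied in \cite{AvL,MS}.
Du and Liu \cite{DL} introduced an entropy formulation in which the multiplier of $\nu$ is evaluated at the obstacle.
For porous medium equations on the torus, also with noise, they proved uniqueness when the obstacle is $C^2$ in space.
Liu \cite{Liu} carried this formulation over to \eqref{eq:main}.
That paper proves existence for a class of time-dependent obstacles, while its comparison, uniqueness and minimality theorem \cite[Theorem 1.1]{Liu} requires $\psi$ to be independent of time.
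It is the starting point of the present work.

A related difficulty arises, without any obstacle, from time-dependent boundary values.
Otto's $L^1$ contraction \cite{Otto} and its renormalized versions \cite{BR,CW} concern static boundary values, and the comparison results in \cite{IMJ,LL,BS} rely on positivity assumptions.
For sign-changing solutions of Trudinger's equation, uniqueness was obtained only recently: for $C^2$ boundary values by Anttila, Lindqvist and Parviainen \cite{ALP}, and for boundary values with a sufficiently large H\"older exponent in time by Anttila and Parviainen \cite{AP}.

We show that in the obstacle problem, for a large range of exponents, neither a sign condition nor a modulus of continuity is needed.

\subsection{Comparison, uniqueness, and minimality}

Call $r\in\R$ a \emph{regular level} if, in some neighborhood of $r$, the function $\beta$ is either constant, or of class $C^{1,1}$ with $\beta'>0$.
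The remaining levels form a closed set $Z$.
In the model case, $Z\subset\{0\}$.

\begin{thm}[Comparison, uniqueness, and minimality]\label{thm:intro}
Let Assumptions \ref{ass:beta}--\ref{ass:data} hold; in particular, $\psi\in C(\overline D\times[0,T])$.
Suppose that one of the following conditions is satisfied.
\begin{enumerate}
\item[(a)] $\beta$ and $A$ are given by \eqref{eq:model}, and $m>1-1/p$.
\item[(b)] $\beta\in C^{1,1}_{\mathrm{loc}}(\R)$ and $\beta'>0$.
\item[(c)] $Z\cap(0,\infty)=\varnothing$ and $\psi\geq0$.
\item[(d)] $\psi(x,\cdot)$ is monotone for every $x$.
\item[(e)] $\beta$ is locally Lipschitz and $\psi(x,\cdot)$ is differentiable for every $x$.
\item[(f)] $\psi\in C^1(D_T)$ and no critical value of $\psi$ belongs to $Z$.
\end{enumerate}
Let $(u,\nu)$ be a renormalized entropy solution with data $(f,\xi,\psi)$, and let $v$ be a solution or a supersolution with data $(\tilde f,\tilde\xi,\psi)$, where $f\leq\tilde f$.
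If $L$ is the Lipschitz constant of $\tilde f$ with respect to $\beta$, then for almost every $t$,
\begin{equation}\label{eq:intro}
\int_D\bigl(\beta(u(t))-\beta(v(t))\bigr)^+\dd x\leq\mathrm e^{Lt}\int_D\bigl(\beta(\xi)-\beta(\tilde\xi)\bigr)^+\dd x.
\end{equation}
Hence the data determine $\beta(u)$, and $\beta(u)\leq\beta(v)$ for every supersolution $v$ with the same data.
If $\beta$ is strictly increasing, the pair $(u,\nu)$ is unique.
\end{thm}

Case (d) contains \cite[Theorem 1.1]{Liu}.
In cases (a) and (b) the obstacle is an arbitrary continuous function.
Case (a) covers Trudinger's equation for every $p>1$, the fast diffusion equation, and the porous medium equation with exponent less than $2$.
Case (c) covers \eqref{eq:model} for all $m>0$ and $p>1$.
All six cases follow from Theorem \ref{thm:main}, which applies to every $\beta$ and every continuous obstacle.
That theorem also shows that, with no further condition, uniqueness can fail for at most countably many of the obstacles $\psi+c$ (Corollary \ref{cor:generic}).

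We do not prove unconditional uniqueness for \eqref{eq:model} when $m\leq1-1/p$ and the obstacle takes negative values.
In that range Theorem \ref{thm:main} leaves an error term supported in $\{\psi=0\}$; in particular, it does not contain the result of \cite{DL} for porous medium exponents $\geq2$.
Our arguments use the finite mass of $\nu$, and we make no claim about the Dirichlet problems in \cite{ALP,AP} or about variational solutions that are not entropy solutions.

\subsection{The Kato measure and matched entropies}

Let $\delta$ be the width of the approximate sign function and $\theta$ the width of the time kernel.
In the doubling argument, the two time terms differ by roughly the oscillation of $\beta$ at scale $\delta$, divided by $\theta$.
On the other hand, the reaction term vanishes only if $\delta$ exceeds the oscillation of $\psi$ over time $\theta$.
These requirements are incompatible in general; the same competition appears in \cite{AP}.

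We separate them by inserting a weight $h$ that depends on the value of the solution, as in the renormalized theory \cite{BR,CW}.
The defect in the weighted Kato inequality is a measure $\K_h$, which is additive in $h$ and bounded above by $h(\psi)\nu$.
We may therefore use different arguments at different levels and at different points of $D_T$.
At regular levels we use entropies that are functions of $\beta(u)$ and $\beta(v)$, in the spirit of \cite{IMJ,BS}.
Their two time terms match exactly, so $\theta$ can be removed first.

At the level $0$ of the power nonlinearity, the usual entropies of this type produce an error of order one on each dyadic scale.
The main new step is the construction of an entropy
\[
E(a,b)=(a-b)\bigl(\log a+G(b/a)\bigr),\qquad a\geq|b|,\quad a>b,
\]
whose dissipation is nonnegative up to an arbitrarily small error, also when the two solutions have opposite signs.
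A logarithmic cutoff, reminiscent of \cite{YW}, then produces approximations of $(a-b)^+$ that vanish near the whole diagonal.

Section \ref{sec:formulation} contains the definitions and the general theorem.
Section \ref{sec:comparison} constructs the Kato measure and proves comparison for general $\beta$.
Section \ref{sec:power} treats the degenerate level of the power nonlinearity.
No result of \cite{Liu} is used in the proofs.

\section{Entropy formulation and main result}\label{sec:formulation}

Fix $p\in(1,\infty)$ and put $p':=p/(p-1)$.
The assumptions on $\beta$, $A$, $f$ and $\xi$ are those of the comparison theorem in \cite{Liu}.

\begin{assumption}[Time nonlinearity]\label{ass:beta}
$\beta\in C(\R)$ is nondecreasing and $\beta(0)=0$.
\end{assumption}

\begin{assumption}[Diffusion]\label{ass:A}
$A\in C(\R^d;\R^d)$, $A(0)=0$, and for all $P,Q\in\R^d$,
\[
|A(P)|\leq C(1+|P|^{p-1}),\qquad (A(P)-A(Q))\cdot(P-Q)\geq0.
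\]
\end{assumption}

\begin{assumption}[Data]\label{ass:data}
Every triple of data $(f,\xi,\psi)$ has the following properties.
The source $f$ is Carath\'eodory, $f(\cdot,\cdot,0)\in L^1(D_T)$, and
$|f(x,t,r)-f(x,t,r')|\leq L_f|\beta(r)-\beta(r')|$.
The obstacle $\psi$ belongs to $C(\overline D\times[0,T])$.
The initial value $\xi$ is measurable, $\beta(\xi)\in L^1(D)$, and $\xi\geq\psi(\cdot,0)$ a.e.
\end{assumption}

Write $W(P):=A(P)\cdot P\geq0$, and let $\mathcal T_k$ be the truncation at $\pm k$.
Fix $M>0$ strictly larger than the supremum norms of the obstacles under consideration.
Fix also cutoffs $h_l\in C_c^2(\R;[0,1])$ with $h_l=1$ on $[-l,l]$, $h_l=0$ outside $(-l-1,l+1)$, and $\sup_l\|h_l'\|_\infty<\infty$.

Let $\mathcal E$ be the set of nondecreasing $\eta\in C^1(\R)$ with $|\eta|\leq1$.
A nonnegative $\phi\in C_c^\infty(\overline D\times[0,T))$ is \emph{admissible} for $\eta$ if $\eta(0)=0$ or $\supp\phi\subset D\times[0,T)$.
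Consider measurable functions $w:D_T\to\R$ such that
\begin{equation}\label{eq:class}
w\geq\psi,\qquad\beta(w)\in L^\infty(0,T;L^1(D)),\qquad\mathcal T_k(w)\in L^p(0,T;W_0^{1,p}(D))\quad\text{for all }k>0.
\end{equation}
Their gradient is defined through the truncations.
With $f_w:=f(\cdot,\cdot,w)\in L^1(D_T)$, set
\[
\mathscr I_l(w;\eta,\phi):=\int_{D_T}\Bigl[-\partial_t\phi\int_\xi^w\eta h_l\,\dd\beta+h_l(w)A(\nabla w)\cdot\nabla\bigl(\eta(w)\phi\bigr)-f_w\eta(w)h_l(w)\phi\Bigr].
\]
Here and below, integrals without a displayed measure are taken with respect to Lebesgue measure.

\begin{defn}[Solutions and supersolutions]\label{def:sol}
Let $u$ satisfy \eqref{eq:class}, and let $\nu\geq0$ be a finite Radon measure on $D\times[0,T)$.
The pair $(u,\nu)$ is a \emph{renormalized entropy solution} if there are Radon measures $\mu_l\geq0$ on $D\times[0,T)$, whose total mass $\|\mu_l\|$ tends to zero, such that
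\begin{equation}\label{eq:entropy}
\mathscr I_l(u;\eta,\phi)\leq\int\eta(\psi)\phi\,\dd\nu+\int\phi\,\dd\mu_l
\end{equation}
for all large $l$, all $\eta\in\mathcal E$ and all admissible $\phi$.
A function satisfying \eqref{eq:class} is a \emph{supersolution} if the same holds, without the term containing $\nu$, for all $\eta\in\mathcal E$ with $\eta\leq0$.
\end{defn}

These are the solutions and the measure-free supersolutions of \cite{Liu}, with $\psi$ allowed to depend on time.
The normalization $|\eta|\leq1$ is immaterial by linearity.
Every solution is a supersolution.

To state the general theorem, put
\[
\omega(\delta):=\delta+\sup\{|\beta(r)-\beta(r')|:\ r,r'\in[-M,M],\ |r-r'|\leq\delta\}.
\]
This function is continuous and strictly increasing, and $\omega(2\delta)\leq2\omega(\delta)$.

\begin{defn}[Exceptional set]\label{def:Sigma}
For obstacles $\psi\leq\tilde\psi$, let $\Sigma$ be the Borel set of points $(x,s)\in D_T$ at which all four of the following conditions hold.
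\begin{enumerate}
\item[($\Sigma$1)] $\psi(x,s)=\tilde\psi(x,s)$.
\item[($\Sigma$2)] $\psi(x,s)\in Z$.
\item[($\Sigma$3)] The quotient $\omega\bigl((\psi(x,s)-\psi(x,t))^+\bigr)/|t-s|$ tends to zero neither as $t\downarrow s$ nor as $t\uparrow s$.
\item[($\Sigma$4)] There is no $e\in\{\pm e_1,\dots,\pm e_d\}$ such that $\psi(x+\lambda e,s)>\psi(x,s)$ for all small $\lambda>0$.
\end{enumerate}
\end{defn}

\begin{thm}[Comparison]\label{thm:main}
Let Assumptions \ref{ass:beta}--\ref{ass:data} hold.
Let $(u,\nu)$ be a renormalized entropy solution with data $(f,\xi,\psi)$, and let $v$ be a supersolution with data $(\tilde f,\tilde\xi,\tilde\psi)$.
Suppose that $f\leq\tilde f$ and $\psi\leq\tilde\psi$, and put $L:=L_{\tilde f}$.
\begin{enumerate}
\item[(i)] For almost every $t\in(0,T)$,
\begin{equation}\label{eq:comparison}
\int_D\bigl(\beta(u(t))-\beta(v(t))\bigr)^+\leq\mathrm e^{Lt}\Bigl[\int_D\bigl(\beta(\xi)-\beta(\tilde\xi)\bigr)^++\nu\bigl(\Sigma\cap(D\times(0,t])\bigr)\Bigr].
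\end{equation}
\item[(ii)] If $\beta$ and $A$ are given by \eqref{eq:model} with $m>1-1/p$, then \eqref{eq:comparison} holds without the term containing $\nu$.
\end{enumerate}
\end{thm}

\begin{cor}[Generic uniqueness]\label{cor:generic}
Let Assumptions \ref{ass:beta}--\ref{ass:data} hold.
For all but countably many $c\leq0$, any two renormalized entropy solutions $(u_i,\nu_i)$ with data $(f,\xi,\psi+c)$ satisfy $\beta(u_1)=\beta(u_2)$.
\end{cor}

\begin{rem}[Well-posedness]
Consider \eqref{eq:model} with $p\geq2$ and $f=0$.
Let $\psi$ be continuous and negative on $\partial D\times[0,T]$, and let $\xi\in L^{m+1}(D)$ satisfy $\xi\geq\psi(\cdot,0)$.
Then \cite[Theorem 1.2]{Liu}, applied with $\psi_1\equiv-M$ and $K_2=\overline D$, provides a solution.
By Theorem \ref{thm:intro}(a), it is the only one if $m>1-1/p$.
Such an obstacle changes sign as soon as it is positive somewhere.
\end{rem}

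\section{Comparison for a general time nonlinearity}\label{sec:comparison}

From now on $u$ and $v$ are as in Theorem \ref{thm:main}, and $f_u:=f(\cdot,\cdot,u)$, $f_v:=\tilde f(\cdot,\cdot,v)$.
Both functions are bounded below by a constant larger than $-M$, so the values of multipliers below $-M$ play no role.
For $\delta>0$, fix $\vartheta_\delta\in C^\infty(\R)$ with
\[
\vartheta_\delta=0\text{ on }(-\infty,\delta/2],\qquad\vartheta_\delta=1\text{ on }[\delta,\infty),\qquad0\leq\vartheta_\delta'\leq C/\delta.
\]

\subsection{Renormalized identities}

We first extend the entropy inequalities to multipliers that are not monotone and that depend on $(x,t)$.

\begin{lem}[Energy tail]\label{lem:tail}
We have $\int_{\{k<u<k+1\}}W(\nabla u)\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
For $k>M+1$, choose $\eta\in\mathcal E$ with $\eta=0$ on $(-\infty,k-1]$ and $\eta'\geq1/4$ on $[k,k+1]$.
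Then $\eta(0)=0$ and $\eta(\psi)=0$.
Use \eqref{eq:entropy} with a nonincreasing $\phi=\phi(t)$ such that $\phi(0)=1$.
Letting $l\to\infty$ and then $\phi\uparrow1$ gives
\[
\frac14\int_{\{k<u<k+1\}}W(\nabla u)\leq\int_D\bigl(\beta(\xi)-\beta(k-1)\bigr)^++\int_{\{u>k-1\}}|f_u|.
\]
The right-hand side tends to zero.
\end{proof}

Let $\mathcal X$ be the space of $\zeta\in C^1(\R\times D_T)$ that vanish for large positive $r$ and for $(x,t)$ outside a compact subset of $D_T$.
For $w\in\{u,v\}$ and $\zeta\in\mathcal X$, set
\[
N_w(\zeta):=\int_{D_T}\Bigl[-\int_{-M}^w\partial_t\zeta(r,x,t)\,\dd\beta(r)+A(\nabla w)\cdot\nabla\bigl(\zeta(w,x,t)\bigr)-f_w\zeta(w,x,t)\Bigr].
\]
Multiplying $\zeta$ by a cutoff in $r$ near $-M$ does not change $N_w(\zeta)$.
Thus $N_w$ may be viewed as a distribution of order at most one on $(-M,\infty)\times D_T$.

\begin{lem}[Renormalized identity]\label{lem:renorm}
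The functional $N_v$ is a nonnegative Radon measure, and
\begin{equation}\label{eq:renorm}
N_u(\zeta)=\int_{D_T}\zeta(\psi(x,t),x,t)\,\dd\nu\qquad\text{for all }\zeta\in\mathcal X.
\end{equation}
\end{lem}

\begin{proof}
Put $\nu_u:=\nu$, $\nu_v:=0$ and $\widetilde N_w(\zeta):=N_w(\zeta)-\int\zeta(\psi,x,t)\,\dd\nu_w$.
For a function $\gamma$ of $r$, write $S_\gamma(r):=\int_{-M}^r\gamma\,\dd\beta$.
Let $0\leq\phi\in C_c^1(D_T)$.

\smallskip\noindent\textbf{Step 1. Nonincreasing multipliers.}
Let $\gamma_1\in C^1(\R;[0,1])$ be nonincreasing and vanish for large $r$.
Taking $\eta=-\gamma_1$ in Definition \ref{def:sol} and letting $l\to\infty$ gives $\widetilde N_w(\gamma_1\phi)\geq0$.
In other words,
\begin{equation}\label{eq:step1}
\partial_tS_{\gamma_1}(w)-\operatorname{div}F\geq R+\gamma_1(\psi)\nu_w\quad\text{in }\mathcal D'(D_T),
\end{equation}
where $F:=\gamma_1(w)A(\nabla w)\in L^{p'}$ and $R:=\gamma_1(w)f_w-\gamma_1'(w)W(\nabla w)\in L^1$.

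\smallskip\noindent\textbf{Step 2. Products.}
Let $\gamma_2\in C^1(\R)$ be nonnegative, nondecreasing and constant for large $r$.
We use the time-difference argument of \cite{AL}.
Put $z:=\gamma_2(w)\phi$ and $z_\tau(t):=\tau^{-1}\int_{t-\tau}^tz$.
Test \eqref{eq:step1} with mollifications of $z_\tau$.
Since $z\geq\gamma_2(\psi)\phi$ whenever $\nu_w\neq0$, and $\gamma_2(\psi)\phi$ is continuous, we obtain
\[
\int_{D_T}\Bigl[z(t)\frac{S_{\gamma_1}(w(t+\tau))-S_{\gamma_1}(w(t))}{\tau}+F\cdot\nabla z_\tau-Rz_\tau\Bigr]\geq\int(\gamma_2(\psi)\phi)_\tau\gamma_1(\psi)\,\dd\nu_w.
\]
The monotonicity of $\gamma_2$ gives
\[
\gamma_2(r)\bigl(S_{\gamma_1}(r')-S_{\gamma_1}(r)\bigr)\leq S_{\gamma_1\gamma_2}(r')-S_{\gamma_1\gamma_2}(r)\qquad\text{for all }r,r'.
\]
Insert this inequality, move the difference quotient onto $\phi$, and let $\tau\downarrow0$.
The result is $\widetilde N_w(\gamma_1\gamma_2\phi)\geq0$.

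\smallskip\noindent\textbf{Step 3. General multipliers.}
An even bump function that is nonincreasing on $[0,\infty)$ is a product $\gamma_1\gamma_2$ as above, and so are its translates.
Convolve a nonnegative $\zeta$ in $r$ with such a bump and pass to Riemann sums.
This approximates $\zeta$ in $C^1$ by finite sums of functions $\gamma_1\gamma_2\phi$.
Hence $\widetilde N_w$ is nonnegative, and is therefore a Radon measure.

Finally, \eqref{eq:entropy} with $\eta=1$ gives
\[
\widetilde N_u(h_l\phi)\leq\int\phi\,\dd\mu_l+C\int_{\{l<u<l+1\}}W(\nabla u)\phi.
\]
By Lemma \ref{lem:tail}, the right-hand side tends to zero as $l\to\infty$.
Thus $\widetilde N_u=0$.
\end{proof}

The next bound is a local form of the classical estimate for equations with measure data \cite{BG}.

\begin{lem}[Energy per level]\label{lem:level}
Let $w\in\{u,v\}$, $l>M$ and $0\leq\phi\in C_c^\infty(D_T)$.
There is a constant $C$ such that, for every Borel function $\rho\geq0$,
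\[
\int_{\{w<l\}}\rho(w)W(\nabla w)\phi\leq C\int_{-M}^l\rho(r)\,\dd r.
\]
\end{lem}

\begin{proof}
It suffices to consider continuous $\rho$ with compact support in $(-M,l)$.
Put $\gamma(r):=\int_r^\infty\rho$.
The inequality $N_w(\gamma\phi)\geq0$ reads
\[
\int\rho(w)W(\nabla w)\phi\leq\int\bigl[-S_\gamma(w)\partial_t\phi+\gamma(w)A(\nabla w)\cdot\nabla\phi-f_w\gamma(w)\phi\bigr].
\]
Since $0\leq\gamma\leq\|\rho\|_1\one_{(-\infty,l)}$, the right-hand side is at most $C\|\rho\|_1$.
\end{proof}

\subsection{The doubled inequality}

Call $q_1,q_2\in C^1([-M,\infty)^2)$ an \emph{admissible pair} if there are $c>0$ and $l>M$ such that
\begin{equation}\label{eq:pair}
\begin{aligned}
&q_1(U,V)=q_2(U,V)=0&&\text{for }U\leq V+c,\\
&q_1(U,V)=0,\quad q_2(U,V)=q_2(l,V)&&\text{for }U\geq l.
\end{aligned}
\end{equation}
Then $q_i(U,V)$ depends only on $\mathcal T_l(U)$ and $\mathcal T_l(V)$, and $q_2(U,V)=0$ for $V\geq l$.
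Define $\bar q(U):=\sup_Vq_1(U,V)^+$ and
\[
E_1(U,V):=\int_V^Uq_1(r,V)\,\dd\beta(r),\qquad E_2(U,V):=\int_V^Uq_2(U,r)\,\dd\beta(r).
\]
Let $\varrho\in C_c^\infty((-1,1))$ be a probability density and $\varrho_\theta:=\theta^{-1}\varrho(\cdot/\theta)$.
For a small vector $y\in\R^d$, write
\[
U:=u(x,s),\qquad V:=v(x+y,t),\qquad P:=\nabla_xU,\qquad Q:=\nabla_xV,
\]
and
\[
\mathcal D:=A(P)\cdot\nabla_x\bigl(q_1(U,V)\bigr)-A(Q)\cdot\nabla_x\bigl(q_2(U,V)\bigr).
\]

\begin{lem}[Doubled inequality]\label{lem:doubled}
Let $(q_1,q_2)$ be admissible and $0\leq\phi=\phi(x,s)\in C_c^\infty(D_T)$.
For all small $\theta$ and $y$,
\begin{align}
&\int\Bigl[-E_1\partial_s\phi+\bigl(q_1A(P)-q_2A(Q)\bigr)\cdot\nabla\phi\notag\\
&\hspace{6em}+\bigl(\mathcal D-q_1f_u(x,s)+q_2f_v(x+y,t)\bigr)\phi\Bigr]\varrho_\theta(t-s)\,\dd x\,\dd s\,\dd t\notag\\
&\leq\theta^{-1}\|\varrho'\|_1\|\phi\|_1\|E_1-E_2\|_\infty+C\|q_2^-\|_\infty\notag\\
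&\quad+\iint\bar q(\psi(x,s))\one_{\{\psi(x,s)-\tilde\psi(x+y,t)\geq c\}}\phi\,\varrho_\theta(t-s)\,\dd\nu(x,s)\,\dd t,\label{eq:doubled}
\end{align}
where $C$ depends only on $v$, $l$ and $\phi$.
If $y=0$ and $q_2\geq0$, the inequality also holds for $0\leq\phi\in C_c^\infty(\overline D\times(0,T))$.
\end{lem}

\begin{proof}
Put $\Phi:=\phi(x,s)\varrho_\theta(t-s)$.
Let $U_j$ and $V_j$ be mollifications in $x$ of $\mathcal T_l(U)$ and $\mathcal T_l(V)$.
For fixed $t$, apply \eqref{eq:renorm} to $q_1(r,V_j)\Phi$, integrate in $t$, and let $j\to\infty$.
The left-hand side converges to
\[
\int\bigl[-E_1\partial_s\Phi+A(P)\cdot\nabla_x(q_1\Phi)-q_1f_u\Phi\bigr].
\]
We have $V_j\geq\tilde\psi(x+y,t)-o(1)$ uniformly on $\supp\Phi$.
By \eqref{eq:pair}, the upper limit of the right-hand side is therefore at most the last term in \eqref{eq:doubled}.

For fixed $s$, apply the measure $N_v$ to the multiplier $q_2(U_j,r)\Phi$, translated by $y$ in space.
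The result is at least $-\|q_2^-\|_\infty$ times the integral of $\Phi$ over a fixed compact set with respect to $N_v$.
Moreover,
\[
\int_{-M}^Vq_2(U_j,r)\,\dd\beta(r)=\int_{-M}^{U_j}q_2(U_j,r)\,\dd\beta(r)-E_2(U_j,V),
\]
and the first term on the right does not depend on $t$.
Integrating in $s$ and letting $j\to\infty$, we find
\[
\int\bigl[E_2\partial_t\Phi+A(Q)\cdot\nabla_x(q_2\Phi)-q_2f_v\Phi\bigr]\geq-C\|q_2^-\|_\infty.
\]
Subtract the two inequalities and use
\[
-E_1\partial_s\Phi-E_2\partial_t\Phi=-E_1\partial_s\phi\,\varrho_\theta+(E_1-E_2)\phi\,\varrho_\theta'.
\]
This proves \eqref{eq:doubled}.

For the last assertion, replace $\phi$ by $\phi\chi_j$, where $\chi_j\in C_c^\infty(D;[0,1])$ equals $1$ outside the strip $D^j:=\{\dist(x,\partial D)<2/j\}$ and $|\nabla\chi_j|\leq Cj$.
Since $q_i(0,0)=0$, we have
\[
|q_i(U,V)||\nabla\chi_j|\leq C\one_{D^j}\frac{|\mathcal T_l(U)|+|\mathcal T_l(V)|}{\dist(x,\partial D)}.
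\]
By Hardy's inequality in $W_0^{1,p}(D)$, the right-hand side tends to zero in $L^p$.
The terms containing $\nabla\chi_j$ therefore vanish in the limit, and the other terms converge by dominated convergence.
\end{proof}

\subsection{The Kato measure}

A \emph{weight} is a nonnegative function $h\in C^\infty(\R)$ that vanishes for large positive $r$.
Put $H(r):=\int_{-M}^rh\,\dd\beta$, and let $\omega_H$ be the modulus of continuity of $H$ on $[-M,\infty)$.
For $w\in\{u,v\}$, set
\[
F_w:=h(w)A(\nabla w),\qquad R_w:=h(w)f_w-h'(w)W(\nabla w).
\]
For $\phi\in C_c^\infty(\overline D\times(0,T))$, define
\begin{equation}\label{eq:Kato}
\K_h(\phi):=\int_{\{u>v\}}\Bigl[-\bigl(H(u)-H(v)\bigr)\partial_t\phi+(F_u-F_v)\cdot\nabla\phi-(R_u-R_v)\phi\Bigr].
\end{equation}
Note that $\K_{h_1+h_2}=\K_{h_1}+\K_{h_2}$ for any two weights $h_1,h_2$.

\begin{lem}[Two-scale estimate]\label{lem:twoscale}
Let $\theta_n,\delta_n>0$ and $y_n\in\R^d$ tend to zero, and set
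\[
a_n(x,s):=\int\varrho(\lambda)\one_{\{\psi(x,s)-\tilde\psi(x+y_n,s+\lambda\theta_n)\geq\delta_n/2\}}\,\dd\lambda.
\]
Then, for $0\leq\phi\in C_c^\infty(D_T)$,
\begin{equation}\label{eq:twoscale}
\K_h(\phi)\leq\|\varrho'\|_1\|\phi\|_1\limsup_{n\to\infty}\frac{\omega_H(\delta_n)}{\theta_n}+\limsup_{n\to\infty}\int a_nh(\psi)\phi\,\dd\nu.
\end{equation}
If $y_n=0$, the support of $\phi$ may meet the lateral boundary.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:doubled} with
\[
q_1=h(U)\vartheta_{\delta_n}(U-V),\qquad q_2=h(V)\vartheta_{\delta_n}(U-V),\qquad c=\delta_n/2.
\]
Both $E_1$ and $E_2$ lie between $(H(U)-H(V))^+-\omega_H(\delta_n)$ and $(H(U)-H(V))^+$.
Thus the right-hand side of \eqref{eq:doubled} yields that of \eqref{eq:twoscale}.
By the monotonicity of $A$ and the Lipschitz continuity of $h$,
\begin{align*}
\mathcal D&=\vartheta_{\delta_n}(U-V)\bigl[h'(U)W(P)-h'(V)W(Q)\bigr]\\
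&\quad+\vartheta_{\delta_n}'(U-V)\bigl(h(U)A(P)-h(V)A(Q)\bigr)\cdot(P-Q)\\
&\geq\vartheta_{\delta_n}(U-V)\bigl[h'(U)W(P)-h'(V)W(Q)\bigr]-C\one_{\{0<U-V<\delta_n\}}|A(Q)||P-Q|.
\end{align*}
In the last term, $P$ and $Q$ may be replaced by the gradients of $\mathcal T_l(U)$ and $\mathcal T_l(V)$, with $l$ independent of $n$.

Write $t=s+\lambda\theta_n$ and fix $\lambda$.
By continuity of translations, $V\to v$ in measure, the truncated gradients converge in $L^p$, and the translates of $F_v$ and $R_v$ converge in $L^1$.
The last term above tends to zero in $L^1$.
Indeed, its indicator tends to zero in measure on $\{u\neq v\}$, while $P-Q\to0$ on $\{u=v\}$.

The remaining flux and source terms have the form $\vartheta_{\delta_n}(U-V)\Theta_n$, where
\[
\Theta_n\longrightarrow\Theta:=(F_u-F_v)\cdot\nabla\phi-(R_u-R_v)\phi\quad\text{in }L^1.
\]
The factor $\vartheta_{\delta_n}(U-V)$ tends in measure to $1$ on $\{u>v\}$ and to $0$ on $\{u<v\}$.
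On $\{u=v\}$ we have $\nabla u=\nabla v$ a.e., and hence $\Theta=h(u)(f_v-f_u)\phi\geq0$.
Therefore
\[
\liminf_{n\to\infty}\int\vartheta_{\delta_n}(U-V)\Theta_n\geq\int_{\{u>v\}}\Theta.
\]
The term containing $E_1$ converges to the time term in \eqref{eq:Kato}.
All these integrals are bounded uniformly in $n$ and $\lambda$, so Fatou's lemma in $\lambda$ completes the proof.
\end{proof}

\begin{prop}[Kato measure]\label{prop:Kato}
For every weight $h$, the functional $\K_h$ is a signed Radon measure on $\overline D\times(0,T)$, and $\K_h\leq h(\psi)\nu$.
Its positive part is concentrated on the set of points of $D_T$ satisfying {\rm($\Sigma$1)}, {\rm($\Sigma$3)} and {\rm($\Sigma$4)}.
\end{prop}

\begin{proof}
In Lemma \ref{lem:twoscale}, take $y_n=0$ and choose $\delta_n$ so that $\omega_H(\delta_n)/\theta_n\to0$.
Since $a_n\leq1$, the functional $h(\psi)\nu-\K_h$ is nonnegative, and hence a Radon measure.
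In particular, $\K_h^+$ does not charge the lateral boundary.
With the same choice, $a_n\to0$ pointwise on $\{\psi<\tilde\psi\}$.
Thus $\K_h^+$ vanishes on this set.

\smallskip\noindent\textbf{Step 1. Condition ($\Sigma$3).}
Split $h$ into a weight vanishing on $[M,\infty)$ and a weight vanishing on the range of $\psi$.
The Kato measure of the second is nonpositive.
We may therefore assume that $h=0$ on $[M,\infty)$, so that $\omega_H\leq C\omega$.

Fix $\kappa>0$, take $y_n=0$ and $\supp\varrho\subset(0,1)$, and define $\delta_n$ by $\omega(\delta_n)=\kappa\theta_n$.
Let $B$ be the set where the quotient in ($\Sigma$3) tends to zero as $t\downarrow s$.
If $(x,s)\in B$, then for large $n$ and $0<t-s<\theta_n$,
\[
\omega\bigl((\psi(x,s)-\tilde\psi(x,t))^+\bigr)<\kappa\theta_n/2\leq\omega(\delta_n/2).
\]
Hence $a_n\to0$ on $B$, and \eqref{eq:twoscale} gives
\[
\K_h(\phi)\leq C\kappa\|\phi\|_1+\int_{D_T\setminus B}h(\psi)\phi\,\dd\nu.
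\]
Letting $\kappa\downarrow0$ shows that $\K_h^+(B)=0$.
The case $t\uparrow s$ is treated with $\supp\varrho\subset(-1,0)$.

\smallskip\noindent\textbf{Step 2. Condition ($\Sigma$4).}
Fix $e$, and let $B$ now be the set where $\psi(x+\lambda e,s)>\psi(x,s)$ for all small $\lambda>0$.
Given $0\leq\phi\in C_c^\infty(D_T)$, take $y_n=e/n$ and choose $\varepsilon_n>0$ such that
\[
\nu\bigl(\{(x,s)\in\supp\phi:\ 0<\psi(x+y_n,s)-\psi(x,s)\leq\varepsilon_n\}\bigr)\leq1/n.
\]
Choose $\theta_n\to0$ so that $\psi$ varies by at most $\varepsilon_n$ over time $\theta_n$.
Then choose $\delta_n\to0$ with $\omega_H(\delta_n)\leq\theta_n/n$.
We have $a_n=0$ wherever $\psi(x+y_n,s)-\psi(x,s)>\varepsilon_n$.
Consequently $\int_Ba_n\phi\,\dd\nu\to0$, and \eqref{eq:twoscale} yields $\K_h^+(B)=0$.
\end{proof}

\subsection{Matched entropies and regular levels}

Let $\Psi=\Psi(a,b)\in C^2(\R^2)$ vanish in a neighborhood of $\{a\leq b\}$, and let $h$ be a weight.
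Put
\[
\pi_1(U,V):=\Psi_a(\beta(U),\beta(V)),\qquad\pi_2(U,V):=-\Psi_b(\beta(U),\beta(V)),
\]
and
\begin{equation}\label{eq:matched}
q_1:=h(U)\pi_1(U,V),\qquad q_2:=h(U)\pi_2(U,V)-\int_V^Uh'(r)\pi_2(r,V)\,\dd r.
\end{equation}
These functions satisfy \eqref{eq:pair}.
Integration by parts in $E_1$ and Fubini's theorem in $E_2$ give
\begin{equation}\label{eq:E1E2}
E_1=E_2=h(U)\Psi(\beta(U),\beta(V))-\int_V^Uh'(r)\Psi(\beta(r),\beta(V))\,\dd r.
\end{equation}
Thus the term with $\theta^{-1}$ in \eqref{eq:doubled} is absent.
We introduce
\begin{align}
\mathcal D_\Psi&:=\Psi_{aa}\beta'(U)W(P)+\Psi_{bb}\beta'(V)W(Q)\notag\\
&\quad+\Psi_{ab}\bigl(\beta'(V)A(P)\cdot Q+\beta'(U)A(Q)\cdot P\bigr),\label{eq:DPsi}\\
J_\Psi&:=\int_V^Uh'(r)\bigl[(\partial_U+\partial_V)\pi_2\bigr](r,V)\,\dd r,\notag
\end{align}
where the derivatives of $\Psi$ are evaluated at $(\beta(U),\beta(V))$.
In the model case, terms containing $P$ are omitted where $U=0$, and terms containing $Q$ are omitted where $V=0$.
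This is consistent, since the corresponding gradients vanish a.e.\ on these sets.

\begin{lem}[Matched entropies]\label{lem:matched}
Let $(\Psi_\varepsilon)$ be a family as above.
Assume that $\pi_1,\pi_2\to1$ pointwise and boundedly on $\{U\in\supp h,\ -M\leq V<U\}$ as $\varepsilon\downarrow0$.
Assume also that either $\pi_1,\pi_2$ are $C^1$ near $\supp h\times[-M,\infty)$, or \eqref{eq:model} holds with $m>1-1/p$.
Then, for $0\leq\phi\in C_c^\infty(D_T)$,
\[
\K_h(\phi)\leq\limsup_{\varepsilon\downarrow0}\Bigl[\int_{D_T}\bigl(h(u)\mathcal D_{\Psi_\varepsilon}^-+|J_{\Psi_\varepsilon}|W(\nabla v)\bigr)\phi+C\|q_2^-\|_\infty\Bigr],
\]
with $(U,V,P,Q)=(u,v,\nabla u,\nabla v)$ and $C$ depending only on $v$, $h$ and $\phi$.
\end{lem}

\begin{proof}
Fix $\varepsilon$.
Under the first alternative the pair \eqref{eq:matched} is admissible, so \eqref{eq:doubled} holds with $y=0$.

Under the second alternative, $\beta\in W^{1,p}_{\mathrm{loc}}(\R)$.
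Replace $\beta$ in the definition of $\pi_i$ by its mollifications $\beta_j$.
The resulting pairs are admissible with $c$ and $l$ independent of large $j$, and they converge uniformly to \eqref{eq:matched}.
For $w\in\{u,v\}$, Lemma \ref{lem:level} gives
\[
\int_{\{w<l\}}|\beta_j'(w)-\beta'(w)|^p|\nabla w|^p\phi\leq C\|\beta_j'-\beta'\|_{L^p(-M,l)}^p\longrightarrow0
\]
for every nonnegative test function $\phi$.
Hence $\beta_j(\mathcal T_l(w))\to\beta(\mathcal T_l(w))$ locally in $L^p(W^{1,p})$.
Letting $j\to\infty$, we again obtain \eqref{eq:doubled} for the pair \eqref{eq:matched}.

By \eqref{eq:E1E2}, the first term on the right of \eqref{eq:doubled} is zero.
Since $\psi\leq\tilde\psi$ and $\psi$ is uniformly continuous, the reaction term is zero for small $\theta$.
Letting $\theta\downarrow0$ gives
\[
\int_{D_T}\Bigl[-E_1\partial_t\phi+\bigl(q_1A(\nabla u)-q_2A(\nabla v)\bigr)\cdot\nabla\phi+(\mathcal D-q_1f_u+q_2f_v)\phi\Bigr]\leq C\|q_2^-\|_\infty.
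\]
Differentiating \eqref{eq:matched}, we find
\[
\mathcal D=h(U)\mathcal D_\Psi+h'(U)\pi_1W(P)+W(Q)\int_V^Uh'(r)\partial_V\pi_2(r,V)\,\dd r.
\]
An integration by parts shows that the last integral equals
\[
J_\Psi-h'(U)\pi_2(U,V)+\int_V^Uh''(r)\pi_2(r,V)\,\dd r.
\]
As $\varepsilon\downarrow0$, the sum of the last two terms tends boundedly to $-h'(V)\one_{\{U>V\}}$.
Likewise,
\[
q_1\to h(U)\one_{\{U>V\}},\qquad q_2\to h(V)\one_{\{U>V\}},\qquad E_1\to(H(U)-H(V))^+.
\]
The assertion follows by dominated convergence.
\end{proof}

\begin{prop}[Support of the defect]\label{prop:support}
For every weight $h$, we have $\K_h\leq\one_\Sigma h(\psi)\nu$.
\end{prop}

\begin{proof}
We first show that $\K_h\leq0$ if $h$ has compact support in an open interval $I$ of one of the two types in the definition of a regular level.
By Proposition \ref{prop:Kato}, it suffices to test in $D_T$.

If $\beta$ is constant on $I$, then $\omega_H=0$.
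In Lemma \ref{lem:twoscale}, take $y_n=0$ and let $\delta_n/2$ exceed the oscillation of $\psi$ over time $\theta_n$.
Then $a_n=0$, and $\K_h\leq0$.

Suppose that $\beta\in C^{1,1}(I)$ and $\beta'>0$ on $I$.
Take $\Psi_\varepsilon(a,b):=\int_0^{a-b}\vartheta_\varepsilon$, so that $\pi_1=\pi_2=\vartheta_\varepsilon(\beta(U)-\beta(V))$.
If $U$ is near $\supp h$, $\varepsilon$ is small and $0\leq\beta(U)-\beta(V)\leq\varepsilon$, then $V$ lies in a fixed compact subset of $I$, and
\[
|U-V|+|\beta'(U)-\beta'(V)|\leq C\varepsilon.
\]
Thus Lemma \ref{lem:matched} applies.
We have $q_2=\int_V^Uh(r)\partial_U\pi_2(r,V)\,\dd r\geq0$ and $|J_{\Psi_\varepsilon}|\leq C\varepsilon$, and $J_{\Psi_\varepsilon}=0$ for $V>\sup\supp h$.
Moreover, for $U\in\supp h$,
\begin{align*}
\mathcal D_{\Psi_\varepsilon}&=\vartheta_\varepsilon'(\beta(U)-\beta(V))\bigl(A(P)-A(Q)\bigr)\cdot\bigl(\beta'(U)(P-Q)+(\beta'(U)-\beta'(V))Q\bigr)\\
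&\geq-C\one_{\{0<U-V\leq C\varepsilon\}}\bigl(1+|P|^p+|Q|^p\bigr).
\end{align*}
Dominated convergence gives $\K_h\leq0$.

For a general weight, choose $\chi_j\in C_c^\infty(\R\setminus Z;[0,1])$ with $\chi_j\to\one_{\R\setminus Z}$ pointwise.
By a partition of unity, $h\chi_j$ is a finite sum of weights of the kind just considered.
Hence
\[
\K_h\leq\K_{h(1-\chi_j)}\leq h(\psi)(1-\chi_j(\psi))\nu.
\]
Letting $j\to\infty$ shows that $\K_h^+$ is concentrated on $\{\psi\in Z\}$.
Proposition \ref{prop:Kato} supplies the other three conditions.
\end{proof}

\subsection{Averaged initial trace}

\begin{lem}[One-sided initial traces]\label{lem:trace}
For every weight $h\leq1$,
\[
\lim_{\tau\downarrow0}\frac1\tau\int_0^\tau\!\!\int_D\Bigl[\bigl(H(u)-H(\xi)\bigr)^++\bigl(H(\tilde\xi)-H(v)\bigr)^+\Bigr]=0.
\]
\end{lem}

\begin{proof}
Put $H_l(r):=\int_{-M}^rh_l\,\dd\beta$, where $l$ is so large that $h\leq h_l$ on $[-M,\infty)$.
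Let $0\leq\chi\in C_c^\infty(D)$, and let $k$ be a constant with $k>\psi(\cdot,0)$ on $\supp\chi$.
Use \eqref{eq:entropy} with $\eta=\vartheta_\delta(\cdot-k)$ and smooth approximations of $\phi=\chi(x)(1-t/\tau)^+$.
The reaction term is zero for small $\tau$, and the term containing $\eta'$ can be dropped.
The remaining flux and source terms vanish as $\tau\downarrow0$.
Letting $\tau\downarrow0$ and then $\delta\downarrow0$ gives
\[
\limsup_{\tau\downarrow0}\frac1\tau\int_0^\tau\!\!\int_D\chi\bigl(H_l(u)-H_l(k)\bigr)^+\leq\int_D\chi\bigl(H_l(\xi)-H_l(k)\bigr)^++\int\chi\,\dd\mu_l.
\]
By the triangle inequality,
\begin{equation}\label{eq:trace}
\limsup_{\tau\downarrow0}\frac1\tau\int_0^\tau\!\!\int_D\chi\bigl(H_l(u)-H_l(\xi)\bigr)^+\leq2\int_D\chi|H_l(\xi)-H_l(k)|+\int\chi\,\dd\mu_l.
\end{equation}

Since $\xi\geq\psi(\cdot,0)$, it is a limit in measure of functions in $C(\overline D)$ that are strictly larger than $\psi(\cdot,0)$.
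Using a fine partition of unity, we can therefore find finitely many pairs $(\chi_i,k_i)$ as above such that $\sum_i\chi_i\leq1$ and
\[
\int_D\Bigl(1-\sum_i\chi_i\Bigr)+\sum_i\int_D\chi_i|H_l(\xi)-H_l(k_i)|
\]
is arbitrarily small.
Sum \eqref{eq:trace} over $i$, and recall that $H_l$ is bounded.
As $(H(u)-H(\xi))^+\leq(H_l(u)-H_l(\xi))^+$, the upper limit of the first average in the lemma is at most $\|\mu_l\|$.
Now let $l\to\infty$.

For $v$, the same argument applies with $\eta=-\vartheta_\delta(k-\cdot)\leq0$, and there is no reaction term.
\end{proof}

\subsection{The proof of comparison}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For an integer $k>M+1$, choose a nonincreasing weight $h$ with
\begin{equation}\label{eq:hk}
h=1\text{ on }(-\infty,k],\qquad h=0\text{ on }[k+1,\infty),\qquad|h'|\leq2.
\end{equation}
Put $Y_k(t):=\int_D(H(u(t))-H(v(t)))^+$ and $n(t):=\nu(\Sigma\cap(D\times(0,t]))$.
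Since $h'\leq0$,
\[
R_u-R_v\leq h(u)f_u-h(v)f_v+2\one_{\{k<u<k+1\}}W(\nabla u).
\]
Apply Proposition \ref{prop:support} with functions $\phi=\phi(t)$ approximating $\one_{[s,t]}$.
For Lebesgue points $s<t$ of $Y_k$, we obtain
\[
Y_k(t)\leq Y_k(s)+\int_s^t\!\!\int_D\one_{\{u>v\}}\bigl(h(u)f_u-h(v)f_v\bigr)+2\int_{\{k<u<k+1\}}W(\nabla u)+n(t).
\]
Average over $s\in(0,\tau)$ and let $\tau\downarrow0$.
By Lemma \ref{lem:trace}, the inequality holds with $s=0$ and with $Y_k(s)$ replaced by $Y_0:=\int_D(\beta(\xi)-\beta(\tilde\xi))^+$.

Now let $k\to\infty$, using Lemma \ref{lem:tail} and dominated convergence.
On $\{u>v\}$ we have $f_u-f_v\leq L(\beta(u)-\beta(v))$.
Hence $Y(t):=\int_D(\beta(u(t))-\beta(v(t)))^+$ satisfies
\[
Y(t)\leq Y_0+n(t)+L\int_0^tY\qquad\text{for a.e. }t.
\]
Since $n$ is nondecreasing, Gr\"onwall's inequality gives \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
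Case (a) is Theorem \ref{thm:main}(ii), which is proved in Section \ref{sec:power}.
In the other cases we check that $\Sigma=\varnothing$.

In case (b), $Z$ is empty.
In case (c), ($\Sigma$2) forces $\psi(x,s)=0$, and then the quotient in ($\Sigma$3) is identically zero.
In case (d), this quotient vanishes on one side of $s$.
In case (e), it vanishes on one side near $s$ if $\partial_t\psi(x,s)\neq0$.
If $\partial_t\psi(x,s)=0$, it tends to zero because $\omega(\delta)\leq C\delta$.
In case (f), ($\Sigma$3) and ($\Sigma$4) force $(x,s)$ to be a critical point, which contradicts ($\Sigma$2).

This proves \eqref{eq:intro}, and hence minimality and the uniqueness of $\beta(u)$.
Finally, let $(u,\nu)$ and $(u,\nu')$ be solutions with the same data.
Taking $\eta=\pm1$ in \eqref{eq:entropy} gives
\[
\Bigl|\int\phi\,\dd(\nu-\nu')\Bigr|\leq\int\phi\,\dd(\mu_l+\mu_l')\qquad\text{for }0\leq\phi\in C_c^\infty(D\times[0,T)).
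\]
Letting $l\to\infty$ yields $\nu=\nu'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
For the obstacles $\psi+c<\psi+c'$, condition ($\Sigma$1) never holds.
Hence any corresponding solutions satisfy $\beta(u_c)\leq\beta(u_{c'})$.
Choose a countable family of nonnegative $\phi_j\in C_c(D_T)$ that separates functions in $L^1(D_T)$.
For each $j$, the sets
\[
\Bigl\{\int_{D_T}\beta(u)\phi_j:\ u\text{ is a solution with obstacle }\psi+c\Bigr\}\subset\R
\]
are ordered by $c$.
At most countably many of them can contain two distinct points.
\end{proof}

\section{The degenerate level of the power nonlinearity}\label{sec:power}

In this section $\beta$ and $A$ are given by \eqref{eq:model}, and $m>1-1/p$.
Equivalently,
\[
\alpha:=\frac1{mp'}\in(0,1).
\]
Put $\alpha_0:=\min\{\alpha,1-\alpha\}$.
The construction depends on a parameter $\tau\in(0,1)$.
Constants denoted by $C$ are independent of $\tau$ and $\varepsilon$, while $C_\tau$ and $c_\tau$ may depend on $\tau$.

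\subsection{A logarithmic entropy}

For $z\in[-1,1)$, set $z_1:=|z|^\alpha$, $z_2:=|z|^{1-\alpha}$ and
\[
\kappa(z):=1-\sgn(z)\Bigl(\frac{z_1}{p'}+\frac{z_2}{p}\Bigr),\qquad n_*(z):=\frac{1-z}{\kappa(z)}.
\]
The function $\kappa$ is positive on $[-1,1)$ and has a simple zero at $z=1$.
Thus $n_*$ extends continuously to $[-1,1]$, it is smooth near $1$, and
\[
n_*(1)>0,\qquad|n_*(z)-1|\leq C|z|^{\alpha_0}.
\]
The profile $n_*$ will give a nonnegative dissipation.
We modify it slightly, so that the entropy is $C^2$ and can be continued by symmetry.

\begin{lem}[Angular profile]\label{lem:profile}
There are $n\in C([-1,1])$ and $r_\tau\in(0,1/2)$ such that $n=1$ on $[-r_\tau,r_\tau]$, $n=n_*$ for $|z|\geq1/2$, and
\begin{equation}\label{eq:profile}
\int_{-1}^1\frac{n(z)-1}{z}\,\dd z=0,\qquad|n-n_*|\leq\tau\mathfrak w,\qquad\text{where }\ \mathfrak w(z):=\min\{1,|z/r_\tau|^{\alpha_0}\}.
\end{equation}
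\end{lem}

\begin{proof}
Cut $n_*-1$ off to zero near the origin, changing it only inside a small interval on which $|n_*-1|\leq\tau/2$.
Since $\int_0^{1/2}\dd z/z=\infty$, we can then make the integral in \eqref{eq:profile} vanish by adding a function in $C_c((0,1/2))$ of modulus at most $\tau/2$.
The resulting $n$ equals $1$ near the origin and satisfies $|n-n_*|\leq\tau$.
Finally, choose $r_\tau$ so small that $n=1$ and $|n_*-1|\leq\tau|z/r_\tau|^{\alpha_0}$ on $[-r_\tau,r_\tau]$.
\end{proof}

Define
\[
\sigma(z):=-\int_z^1\frac{n(s)-1}{s}\,\dd s,\qquad G(z):=\int_0^z\Bigl(\frac{\sigma(s)}{(1-s)^2}-\frac1{1-s}\Bigr)\dd s.
\]
Then $\sigma\in C^1([-1,1])$, $\sigma(\pm1)=0$ and $|\sigma(z)|\leq C_\tau(1-z)$.
Moreover, $G\in C^2([-1,1))$, and $G'(z)=-n(1)/(1-z)+O(1)$ as $z\uparrow1$.
In particular, $G$ is bounded above and $G(z)\to-\infty$ as $z\uparrow1$.

On the sector $S:=\{(a,b):a\geq|b|,\ a>b\}$, write $z:=b/a$ and set
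\[
g(a,b):=\log a+G(z),\qquad E(a,b):=(a-b)g(a,b).
\]
Extend $g$ and $E$ to the half-plane $\{a>b\}$ by the symmetry $(a,b)\mapsto(-b,-a)$.

\begin{lem}[Derivatives of the entropy]\label{lem:E}
The functions $E$ and $g$ belong to $C^2(\{a>b\})$.
We have $g\leq\log\max\{|a|,|b|\}+C_\tau$, and $g\to-\infty$ at every point of the diagonal.
On $S$, the functions
\[
\lambda_1:=(a-b)g_a,\qquad\lambda_2:=-(a-b)g_b
\]
are bounded by $C_\tau$ and satisfy $\lambda_1-\lambda_2=\sigma(z)$.
With $k:=n(z)/(a-b)$, we have on $S$
\begin{equation}\label{eq:Hessian}
E_{ab}=-k,\qquad E_{aa}=\frac{1+kb}{a},\qquad E_{bb}=k+\frac{n(z)-1}{b}=\frac{ka-1}{b},
\end{equation}
where $(n(z)-1)/b$ is understood to be zero at $b=0$.
\end{lem}

\begin{proof}
The statements on the size of $g$ follow from the properties of $G$.
On $S$, we compute
\[
\lambda_1=(1-z)(1-zG')=1-\frac{z\sigma}{1-z},\qquad\lambda_2=-(1-z)G'=1-\frac{\sigma}{1-z}.
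\]
Hence $E_a=g+\lambda_1$, $E_b=-g-\lambda_2$ and $E_a+E_b=\sigma(z)$.
Since $z\sigma'=n-1$,
\[
E_{ab}=\frac{G'+\lambda_1'}{a}=-\frac{n}{a(1-z)}=-k.
\]
Differentiating $E_a+E_b=\sigma(z)$ gives $E_{aa}+E_{ab}=(1-n)/a$ and $E_{ab}+E_{bb}=(n-1)/b$.
This proves \eqref{eq:Hessian}.

On the ray $b=-a$ we have $E_a+E_b=\sigma(-1)=0$ and $E_{aa}=E_{bb}$.
These two identities say that the first and second derivatives of $E$ agree with those of its reflection.
\end{proof}

\subsection{The dissipation estimate}

Let $(a,b)=(\beta(U),\beta(V))\in S$, so that $U>0$ and $|V|/U=|z|^{1/m}$.
Put
\[
X:=\frac{|P|^p}{U},\qquad Y:=\frac{|Q|^p}{|V|},
\]
with $Q=0$ and $Y=0$ if $V=0$.
Define $\mathcal D_E$ by \eqref{eq:DPsi}, and set
\[
\mathcal R:=\frac{\bigl(\lambda_1A(P)-\lambda_2A(Q)\bigr)\cdot\bigl(\lambda_1\beta'(U)P-\lambda_2\beta'(V)Q\bigr)}{a-b}.
\]

\begin{lem}[Dissipation]\label{lem:dissipation}
For all $P$ and $Q$,
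\[
\mathcal D_E\geq-C\tau\,\mathfrak w(z)(X+Y),\qquad\mathcal R\geq-C_\tau\mathfrak w(z)(X+Y).
\]
\end{lem}

\begin{proof}
If $V=0$, both quantities are nonnegative.
Let $V\neq0$.
We have $\beta'(U)=ma/U$ and $\beta'(V)=mb/V$.
By Young's inequality,
\begin{equation}\label{eq:Young}
\begin{aligned}
\beta'(V)|P|^{p-1}|Q|&=ma\,z_2X^{1/p'}Y^{1/p}\leq ma\,z_2\Bigl(\frac X{p'}+\frac Yp\Bigr),\\
\beta'(U)|Q|^{p-1}|P|&=ma\,z_1X^{1/p}Y^{1/p'}\leq ma\,z_1\Bigl(\frac Xp+\frac Y{p'}\Bigr).
\end{aligned}
\end{equation}
By \eqref{eq:Hessian},
\begin{equation}\label{eq:DE}
\mathcal D_E=m(1+kb)X+m(ka-1)\sgn(z)Y-k\bigl(\beta'(V)A(P)\cdot Q+\beta'(U)A(Q)\cdot P\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 1. The profile $n_*$.}
Let $\mathcal D_*$ be the right-hand side of \eqref{eq:DE} with $n_*$ in place of $n$, that is, with $ka=1/\kappa$.
Then \eqref{eq:Young} gives
\[
\frac\kappa m\mathcal D_*\geq\Bigl(\kappa+z-\frac{z_2}{p'}-\frac{z_1}p\Bigr)X+\Bigl((1-\kappa)\sgn(z)-\frac{z_2}p-\frac{z_1}{p'}\Bigr)Y.
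\]
The coefficient of $Y$ is zero by the definition of $\kappa$.
Recall that $|z|=z_1z_2$ and $z_1,z_2\in[0,1]$.
For $z>0$, the coefficient of $X$ equals $(1-z_1)(1-z_2)\geq0$.
For $z<0$, it equals
\[
1-z_1z_2+(z_1-z_2)\Bigl(\frac1{p'}-\frac1p\Bigr)\geq1-z_1z_2-|z_1-z_2|\geq0.
\]
Thus $\mathcal D_*\geq0$.

\smallskip\noindent\textbf{Step 2. The profile $n$.}
The expression \eqref{eq:DE} is affine in $ka=n/(1-z)$, and $n=n_*$ for $|z|\geq1/2$.
By \eqref{eq:Young},
\[
|\mathcal D_E-\mathcal D_*|\leq C|n-n_*|(X+Y).
\]
The first assertion now follows from \eqref{eq:profile}.

\smallskip\noindent\textbf{Step 3. The term $\mathcal R$.}
If $z\leq1/2$, then $a-b\geq a/2$.
Dropping the two nonnegative terms in the expansion of $\mathcal R$ and using \eqref{eq:Young}, we find
\[
\mathcal R\geq-C_\tau(z_1+z_2)(X+Y)\geq-C_\tau\mathfrak w(z)(X+Y).
\]
If $z>1/2$, then $\mathfrak w(z)=1$, and the numerator of $\mathcal R$ equals
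\[
\bigl[\lambda_1(A(P)-A(Q))+\sigma A(Q)\bigr]\cdot\bigl[\lambda_1\beta'(U)(P-Q)+(\lambda_1\beta'(U)-\lambda_2\beta'(V))Q\bigr].
\]
Here $|\sigma|\leq C_\tau(1-z)$ and $|\lambda_1\beta'(U)-\lambda_2\beta'(V)|\leq C_\tau(1-z)\beta'(U)$.
The product of the two leading terms is nonnegative.
Since $a-b=a(1-z)$, we conclude that
\[
\mathcal R\geq-C_\tau\frac{\beta'(U)}a\bigl(|P|^p+|Q|^p\bigr)\geq-C_\tau(X+Y).\qedhere
\]
\end{proof}

\subsection{The logarithmic cutoff and the proof of comparison}

\begin{prop}[Kato inequality for the power nonlinearity]\label{prop:power}
If $h$ is a nonincreasing weight with $h=1$ on $(-\infty,M+1]$, then $\K_h\leq0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:Kato}, it suffices to consider $0\leq\phi\in C_c^\infty(D_T)$.
Choose $l>\sup\supp h$.
Fix $\tau$, and for $\varepsilon>0$ define
\[
\Lambda(y):=\bigl((1+\varepsilon y)^+\bigr)^3,\qquad\Psi_\varepsilon(a,b):=\begin{cases}(a-b)\Lambda(g(a,b)),&a>b,\\0,&a\leq b.\end{cases}
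\]
By Lemma \ref{lem:E}, $\Psi_\varepsilon$ belongs to $C^2(\R^2)$ and vanishes in a neighborhood of $\{a\leq b\}$.
Only the values $-M\leq V<U\leq l$ matter below.
For these values and small $\varepsilon$, we have $1+\varepsilon g\leq2$, and hence
\[
0\leq\Lambda'(g)\leq12\varepsilon,\qquad0\leq\Lambda''(g)\leq12\varepsilon^2.
\]
On $S$,
\begin{equation}\label{eq:Psi}
\pi_i=\Lambda(g)+\Lambda'(g)\lambda_i,\qquad D^2\Psi_\varepsilon=\Lambda'(g)D^2E+\Lambda''(g)(a-b)\,Dg\otimes Dg.
\end{equation}
The reflection interchanges $\pi_1$ and $\pi_2$.
Thus $\pi_1,\pi_2\to1$ boundedly on $\{V<U\}$, and Lemma \ref{lem:matched} applies.
We estimate its three error terms.

\smallskip\noindent\textbf{Step 1. The dissipation.}
By \eqref{eq:Psi}, we have $\mathcal D_{\Psi_\varepsilon}=\Lambda'(g)\mathcal D_E+\Lambda''(g)\mathcal R$ on $S$.
This expression vanishes unless $g>-1/\varepsilon$, and in that case $a\geq c_\tau\mathrm e^{-1/\varepsilon}$.
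Put
\[
s_\varepsilon:=r_\tau c_\tau\mathrm e^{-1/\varepsilon},\qquad\rho_\varepsilon(r):=\frac1{|r|}\min\Bigl\{1,\Bigl|\frac{\beta(r)}{s_\varepsilon}\Bigr|^{\alpha_0}\Bigr\}.
\]
When $g>-1/\varepsilon$, we have $a\geq s_\varepsilon$ and $|z|/r_\tau\leq|b|/s_\varepsilon$.
Therefore
\[
\mathfrak w(z)X\leq\rho_\varepsilon(U)|P|^p,\qquad\mathfrak w(z)Y\leq\rho_\varepsilon(V)|Q|^p.
\]
Lemma \ref{lem:dissipation} gives
\begin{equation}\label{eq:Dminus}
\mathcal D_{\Psi_\varepsilon}^-\leq\varepsilon(C\tau+C_\tau\varepsilon)\bigl(\rho_\varepsilon(U)|P|^p+\rho_\varepsilon(V)|Q|^p\bigr).
\end{equation}
Both sides are invariant under $(U,V,P,Q)\mapsto(-V,-U,-Q,-P)$, so \eqref{eq:Dminus} also holds on the reflected sector.
For small $\varepsilon$,
\[
\int_{-l}^l\rho_\varepsilon=\frac2{m\alpha_0}+2\log\bigl(l\,s_\varepsilon^{-1/m}\bigr)\leq\frac2{m\varepsilon}+C_\tau.
\]
Applying Lemma \ref{lem:level} to $u$ and to $v$, we obtain
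\begin{equation}\label{eq:Ctau}
\limsup_{\varepsilon\downarrow0}\int_{D_T}h(u)\mathcal D_{\Psi_\varepsilon}^-\phi\leq C\tau.
\end{equation}

\smallskip\noindent\textbf{Step 2. The localization error.}
Let $U\in\supp h'\subset[M+1,l]$ and $-M\leq V<U$.
Then $(a,b)\in S$, and $a$ stays in a compact subset of $(0,\infty)$.
From \eqref{eq:Hessian} and \eqref{eq:Psi},
\[
(\Psi_\varepsilon)_{ab}+(\Psi_\varepsilon)_{bb}=\Lambda'(g)\frac{n-1}b-\Lambda''(g)\frac{\lambda_2\sigma}{a-b}.
\]
Since $n=1$ near $z=0$ and $|\sigma|\leq C_\tau(1-z)$, this quantity is bounded by $C_\tau\varepsilon$.
The same formulas give $|(\Psi_\varepsilon)_{bb}|\leq C_\tau\varepsilon/(a-b)$.
We also have
\[
|\beta'(V)-\beta'(U)|\leq C(1+\beta'(V))(a-b),
\]
as one sees by distinguishing $V\geq U/2$ and $V<U/2$.
Therefore
\begin{align*}
|(\partial_U+\partial_V)\pi_2|&=\bigl|\beta'(U)\bigl((\Psi_\varepsilon)_{ab}+(\Psi_\varepsilon)_{bb}\bigr)+(\beta'(V)-\beta'(U))(\Psi_\varepsilon)_{bb}\bigr|\\
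&\leq C_\tau\varepsilon(1+\beta'(V)).
\end{align*}
It follows that $|J_{\Psi_\varepsilon}|\leq C_\tau\varepsilon(1+\beta'(V))\one_{\{V<l\}}$.
Since $\beta'$ is locally integrable, Lemma \ref{lem:level} gives
\[
\int_{D_T}|J_{\Psi_\varepsilon}||\nabla v|^p\phi\leq C_\tau\varepsilon.
\]

\smallskip\noindent\textbf{Step 3. Passage to the limit.}
By \eqref{eq:Psi} and the symmetry, $\pi_2\geq-C_\tau\varepsilon$.
Since $h'\leq0$, formula \eqref{eq:matched} yields $\|q_2^-\|_\infty\leq C_\tau\varepsilon$.
Lemma \ref{lem:matched}, Step 2 and \eqref{eq:Ctau} now give $\K_h(\phi)\leq C\tau$, with $C$ independent of $\tau$.
Letting $\tau\downarrow0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The weights \eqref{eq:hk} satisfy the hypotheses of Proposition \ref{prop:power}.
The argument of Subsection \ref{subsec:proof} therefore applies with $n(t)=0$.
\end{proof}

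\begin{rem}[The range of $m$]
The condition $m>1-1/p$ enters in two places.
It is equivalent to $\beta\in W^{1,p}_{\mathrm{loc}}(\R)$, which is used in Lemma \ref{lem:matched}.
It also ensures that $z_2\leq1$ and that $z_2\to0$ as $z\to0$, on which Lemmas \ref{lem:profile} and \ref{lem:dissipation} depend.
We do not know whether the term containing $\nu$ in \eqref{eq:comparison} can always be removed when $m\leq1-1/p$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.
\bibitem{ALP} R.~Anttila, P.~Lindqvist and M.~Parviainen, \emph{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.
\bibitem{AP} R.~Anttila and M.~Parviainen, \emph{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.
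\bibitem{AvL} B.~Avelin and T.~Lukkari, \emph{A comparison principle for the porous medium equation and its consequences}, arXiv:1505.07579.
\bibitem{BR} D.~Blanchard and H.~Redwane, \emph{Renormalized solutions for a class of nonlinear evolution problems}, J. Math. Pures Appl. 77 (1998), 117--151.
\bibitem{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{BLS} V.~B\"ogelein, T.~Lukkari and C.~Scheven, \emph{The obstacle problem for the porous medium equation}, Math. Ann. 363 (2015), 455--499.
\bibitem{BS} V.~B\"ogelein and M.~Strunk, \emph{A comparison principle for doubly nonlinear parabolic partial differential equations}, Ann. Mat. Pura Appl. 203 (2024).
\bibitem{CDDSV} N.~Calvo, J.~I. D\'{\i}az, J.~Durany, E.~Schiavi and C.~V\'azquez, \emph{On a doubly nonlinear parabolic obstacle problem modelling ice sheet dynamics}, SIAM J. Appl. Math. 63 (2003).
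\bibitem{CW} J.~Carrillo and P.~Wittbold, \emph{Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems}, J. Differential Equations 156 (1999), 93--121.
\bibitem{DL} K.~Du and R.~Liu, \emph{Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations: an entropy formulation}, arXiv:2404.02547.
\bibitem{IMJ} A.~V. Ivanov, P.~Z. Mkrtychan and W.~J\"ager, \emph{Existence and uniqueness of a regular solution of the Cauchy--Dirichlet problem for a class of doubly nonlinear parabolic equations}, J. Math. Sci. 84 (1997).
\bibitem{LL} E.~Lindgren and P.~Lindqvist, \emph{On a comparison principle for Trudinger's equation}, Adv. Calc. Var. 15 (2022).
\bibitem{Liu} R.~Liu, \emph{An entropy approach to doubly nonlinear parabolic obstacle problems}, arXiv:2608.10666.
\bibitem{MS} K.~Moring and C.~Scheven, \emph{On two notions of solutions to the obstacle problem for the singular porous medium equation}, arXiv:2306.07166.
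\bibitem{Otto} F.~Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations 131 (1996), 20--38.
\bibitem{Sch} L.~Sch\"atzler, \emph{The obstacle problem for singular doubly nonlinear equations of porous medium type}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 31 (2020).
\bibitem{YW} T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971), 155--167.
\end{thebibliography}

\end{document}
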